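\documentclass[a4paper]{amsart}
\usepackage{amssymb,mathtools}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{exmpl}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\KK}{\mathcal{K}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\VV}{\mathcal{V}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\QG}{\mathcal{Q}(G)}
\newcommand{\Ore}{\mathfrak{S}}
\newcommand{\tors}{\mathbf{T}}
\newcommand{\ttors}{\widetilde{\mathbf{T}}}
\newcommand{\cyc}{\mathrm{cyc}}
\newcommand{\sesi}{\mathrm{ss}}
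\newcommand{\Lt}{\otimes^{\mathbb{L}}}
\newcommand{\SC}{\mathrm{SC}}
\newcommand{\bSC}{\overline{\mathrm{SC}}}
\DeclareMathOperator{\HF}{H}
\DeclareMathOperator{\KTh}{K}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Cone}{Cone}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Frac}{Frac}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\spe}{sp}

\begin{document}

\title[The main conjecture beyond admissible extensions]{The Noncommutative Iwasawa Main Conjecture for Function Fields beyond Admissible Extensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Witte has proved a non-commutative main conjecture for $\ell$-adic Galois representations of a function field of characteristic $p$. He assumes that the extension contains the constant $\Z_\ell$-extension and imposes conditions at the ramified places. For $\ell\neq p$ and coefficients in a domain of characteristic $0$ we remove these assumptions. The main conjecture holds for an infinite, finitely ramified, virtually pro-$\ell$ extension if and only if there is no trivial zero at a finitely decomposed place. We also prove the functional equation in this generality and treat several cases with $\ell=p$.
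\end{abstract}

\maketitle

\section{Introduction}

\noindent Coates, Fukaya, Kato, Sujatha and Venjakob \cite{CFKSV} express the main conjecture for a non-abelian $\ell$-adic Lie extension as an identity in algebraic $\KTh$-theory. Let $K$ be a function field in one variable over a finite field $\FF$ of characteristic $p$. Extending \cite{W1,W2,Bur}, Witte \cite[Thm.~4.4, 4.5, 4.16]{W} proves such an identity for finitely ramified representations $T$ of $\Gal_K$, and for $\ell\neq p$ also a functional equation. His data are a finitely ramified Galois extension $K_\infty/K$ whose group $G$ is virtually pro-$\ell$, and two disjoint finite sets of places $\Sigma$, $\Sigma'$. He needs the following hypotheses.
\begin{enumerate}
\item $K_\infty/K$ is admissible. In particular, it contains the constant $\Z_\ell$-extension $K_\cyc$.
\item Outside $\Sigma\cup\Sigma'$, the inertia groups of $K_\infty/K$ have order prime to $\ell$, and the inertia invariants of $T$ over $K_\infty$ are projective.
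\item For the functional equation, the first cohomology of inertia over $K_\infty$ is projective at these places as well.
\end{enumerate}
Hypothesis (1) underlies the definition of the Ore set $S$ and the proof that the Selmer complex is torsion. It excludes, for instance, the $\mathrm{PGL}_2$-extension attached to a non-isotrivial elliptic curve, and class field towers in which some place splits completely.

We will show that none of the three hypotheses is needed if $\ell\neq p$ and the coefficient ring $R$ is a domain of characteristic $0$, such as $\Z_\ell$ or $\Z_\ell[[X_1,\dots,X_k]]$. Without (1) there is one obstruction, and it is local. A place $v$ may have a finite decomposition group in $G$. For a place $w\mid v$ of $K_\infty$, divide the local factor at $w$ of the $\Sigma$-truncated $\Sigma'$-modified $L$-function of $T$ by that of the complete $L$-function of the semisimplification of $T$. We speak of a \emph{trivial zero} if the quotient vanishes at $t=1$ (Def.~\ref{def:z}).

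Our main result (Thm.~\ref{thm:mc}) applies to every infinite $G$, Lie or not. It says that the Selmer complex $\SC$ is torsion if and only if there is no trivial zero. In this case there is a non-commutative $L$-function $\LL(t)$ which interpolates the $L$-functions of all twists of $T$ by representations of $G$, and whose value $\LL$ at $t=1$ exists and satisfies
\[
d\LL=-[\SC].
\]
If $G$ is an $\ell$-adic Lie group, $\LL$ lies in $\KTh_1$ of an Ore localisation of $R[[G]]$ (Cor.~\ref{cor:lie}). Moreover, the functional equation
\[
\LL_{\Sigma',\Sigma}(T^*(1))^{\circledast}\,\LL_{\Sigma,\Sigma'}(T)\,\varepsilon_{\Sigma,\Sigma'}(T)=1
\]
holds with no further condition (Thm.~\ref{thm:fe}). If $K_\cyc\subset K_\infty$, there are no trivial zeros, and the new point is the removal of (2) and (3).

Three restrictions remain in the formulation, and we show that none of them can simply be dropped. As in \cite{W}, the places with infinite inertia group are put into $\Sigma\cup\Sigma'$ (Prop.~\ref{prop:euler}). Where (2) fails, we invert the non-zero elements of $R$ (Ex.~\ref{ex:invert}). Finally, Witte allows arbitrary adic coefficient rings, but without (1) the theorem is false for $R=\FF_\ell$ (Ex.~\ref{ex:mu}).

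For $\ell=p$ our results are not complete. We obtain the main conjecture if $K_\cyc\subset K_\infty$, if all inertia groups act through finite quotients, or if $T$ has finite image. We make no claim in the other cases.

Section~\ref{sec:prelim} sets up the $\KTh$-groups and proves a bound for multiplicities of Frobenius eigenvalues. Section~\ref{sec:selmer} determines when the Selmer complex is torsion. Section~\ref{sec:mc} contains the main conjecture, the functional equation and the counterexamples. It ends with an application to the function field version of a question on complete faithfulness from \cite{CSS}.

The definition of $\LL$ as a determinant of Frobenius is that of \cite{FK,W1,W}. The multiplicity bound uses the positivity argument of Drinfeld and Vl\u{a}du\c{t} \cite{DV}; closely related estimates are in \cite{Bru,TsV,Zyk}. The passage between the growth of cohomology and Iwasawa ranks by means of Harris' theorem follows \cite{CE,BLLS}. For $\ell\neq p$, torsion properties of Selmer groups over extensions containing $K_\cyc$ are studied in \cite{BaV,DKLL,Ray}. For $\ell=p$, Bley and Popescu \cite{BP} prove main conjectures for class groups in certain abelian towers not containing $K_\cyc$. Abelian varieties with $\ell=p$ are treated in \cite{TV,TTT}, and their Selmer groups need not be cotorsion \cite{LLTT}. For the $\mathrm{PGL}_2$-extension of a number field see \cite{RS}.

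\section{Preliminaries}\label{sec:prelim}

\subsection{Torsion complexes and their $\KTh$-groups}\label{ss:K}

Let $R$ be a complete noetherian local domain of characteristic $0$ with finite residue field of characteristic $\ell$, and put $E=\Frac R$. The letter $\OO$ stands for the valuation ring of a finite extension of $\Q_\ell$. Let $G$ be an infinite, topologically finitely generated, virtually pro-$\ell$ group. Then $\Lambda=R[[G]]$ is an adic ring in the sense of \cite[\S2.1]{W}. We write $A$ for either $\Lambda$ or $\Lambda_E=E\otimes_R\Lambda$.

Fix open normal subgroups $G_0\supset G_1\supset\cdots$ of $G$ with trivial intersection and put $d_n=[G:G_n]$. If $G$ is an $\ell$-adic Lie group, we take $G_0$ uniform and $G_n=G_0^{\ell^n}$. For a complex $P$ of $A$-modules put $P_n=E[G/G_n]\Lt_AP$.

\begin{defn}
A perfect complex $P$ of $A$-modules is \emph{torsion} if $\dim_E\HF^i(P_n)=o(d_n)$ for all $i$. We write $\tors$ for the thick subcategory of these complexes.
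\end{defn}

\begin{lem}\label{lem:point}
Given countably many non-zero elements of $R$, there is a local homomorphism $x\colon R\to\OO$, for some $\OO$, which kills none of them.
\end{lem}
\begin{proof}
By Cohen's theorem, $R$ is finite over a subring $R_0=\Z_\ell[[X_1,\dots,X_k]]$. Each non-zero element of $R$ divides a non-zero element of $R_0$, whose zero set in $(\ell\Z_\ell)^k$ is closed and nowhere dense. By Baire's theorem some point avoids all these sets. Take a point of $R$ above it.
\end{proof}

Suppose that $G$ is an $\ell$-adic Lie group. Then $\Lambda$ is noetherian. Since $\OO[[G_0]]$ is a domain, so is $\Lambda_0=R[[G_0]]$, by Lem.~\ref{lem:point}. If $D$ is its skew field of fractions, $\QG=D\otimes_{\Lambda_0}\Lambda$ is the total ring of quotients of $\Lambda$.

\begin{lem}\label{lem:harris}
If $G$ is an $\ell$-adic Lie group, $P$ is torsion if and only if $\QG\otimes_AP$ is acyclic.
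\end{lem}
\begin{proof}
Resolve $E\otimes P$ by finitely generated free $E\otimes\Lambda_0$-modules. It then suffices to show that a matrix $a$ over $\Lambda_0$ of rank $s$ over $D$ has $E$-rank $s[G_0:G_n]+o(d_n)$ over $E[G_0/G_n]$. Clearing denominators, we find non-zero $f,f'\in\Lambda_0$ and matrices $a_i$ over $\Lambda_0$ such that $a_1aa_2=ff'\cdot1_s$ and $faf'=a_3a_4$, where $a_3$ has $s$ columns. So we need only know that a non-zero element of $\Lambda_0$ has corank $o(d_n)$ on $E[G_0/G_n]$. Ranks do not increase under specialisation, so we may assume $R=\OO$ by Lem.~\ref{lem:point}. Now use Harris' theorem \cite[Thm.~2.1]{BLLS}: the $G_n$-coinvariants of a finitely generated torsion $\Z_\ell[[G_0]]$-module have $\Z_\ell$-rank $O(d_n^{1-1/\dim G})$.
\end{proof}

We return to general $G$. Let $\KTh_1(A;\tors)$ be the first $\KTh$-group of the Waldhausen category of strictly perfect complexes whose weak equivalences are the morphisms with cone in $\tors$. An endomorphism $f$ of a perfect complex $P$ in the derived category, with cone in $\tors$, has a class $[f\mid P]$ in this group \cite[Lem.~3.1.6]{W0}. By \cite[Thm.~A.5]{W1} the boundary map satisfies
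\begin{equation}\label{eq:d}
d\colon\KTh_1(A;\tors)\to\KTh_0(\tors),\qquad d[f\mid P]=-[\Cone(f)].
\end{equation}

The evaluation maps of \cite{CFKSV} use a quotient $\Z_\ell$ of $G$. As there may be none, we add a variable. Let $\Gamma\cong\Z_\ell$ have the generator $\gamma$ and put
\[
t=\gamma^{-1},\qquad u=t-1,\qquad \Omega=R[[G\times\Gamma]]=\Lambda[[u]],\qquad\Omega_A=A\otimes_\Lambda\Omega .
\]
Let $\ttors$ consist of the perfect complexes $P$ of $\Omega_A$-modules which are perfect over $A$ and for which $\Omega_A/u\Lt_{\Omega_A}P$ lies in $\tors$. Setting $t=1$ gives a homomorphism
\[
\spe\colon\KTh_1(\Omega_A;\ttors)\to\KTh_1(A;\tors).
\]

By a \emph{representation} $\rho$ of $G$ we mean a finitely generated free $R'$-module with a continuous $G$-action, where $R'\supset R$ is a domain finite over $R$. Put $E'=\Frac R'$. We view $\rho$ as a right $\Lambda$-module via $g\mapsto g^{-1}$. The tensor product with $\Frac(R'[[\Gamma]])\otimes_{R'}\rho$ over $\Omega_A$ induces
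\[
\Phi_\rho\colon\KTh_1(\Omega_A;\ttors)\to\Frac(R'[[\Gamma]])^\times .
\]
Indeed, let $P\in\ttors$ and let $P_\rho$ be the corresponding perfect complex over the discrete valuation ring $R'[[u]]_{(u)}$. Its derived reduction modulo $u^k$ is the cone of $u^k$ on $(E'\otimes\rho)\Lt_AP$. The cohomology of this cone has dimension bounded independently of $k$, so $P_\rho[1/u]$ is acyclic.

\begin{lem}\label{lem:cone}
Let $F$ be an endomorphism of a finitely presented $\Lambda$-module $M$. Then $1-tF$ is injective on $\Omega\otimes_\Lambda M=M[[u]]$. Its cokernel is an $F$-equivariant direct summand of $M$, with $\gamma$ acting as $F$.
\end{lem}
\begin{proof}
Passing to the limit, we may assume that $M$ is finite. Write $M=M'\oplus M''$ with $1-F$ nilpotent on $M'$ and bijective on $M''$. Then $1-tF=(1-F)-uF$ is bijective on $M''[[u]]$. On $M'[[u]]$ it equals $-F(u-\nu)$, where $\nu=F^{-1}-1$ is nilpotent. So there it is injective with cokernel $M'$.
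\end{proof}

\subsection{Multiplicities of Frobenius eigenvalues}\label{ss:weights}

Let $q=\#\FF$ and let $X$ be a connected smooth projective curve over $\FF$. A bar denotes base change to $\overline\FF$, and $F$ is the geometric Frobenius. Let $j\colon Y\to X$ be a dense open subscheme. Fix $\iota\colon\overline\Q_\ell\cong\mathbb C$. We need the following results on a lisse $\overline\Q_\ell$-sheaf $\VV$ on $Y$.
\begin{itemize}
\item[(W1)] If $\ell\ne p$ and $\VV$ is irreducible, it is $\iota$-pure of some real weight \cite[1.3.4]{Del}, \cite[Thm.~VII.6]{Laf}.
\item[(W2)] If $\ell\neq p$ and $\VV$ is $\iota$-pure of weight $w$, the stalks of $j_*\VV$ have $\iota$-weights $\le w$, and $\HF^i(\overline X,j_*\VV)$ is $\iota$-pure of weight $w+i$ \cite[1.8.1, 3.2.3]{Del}.
\item[(W3)] If $\ell=p$, $Y=X$, and $\VV$ is irreducible with determinant of finite order, choose $\ell'\neq p$ and $\overline\Q_p\cong\overline\Q_{\ell'}$. Then there is a lisse $\overline\Q_{\ell'}$-sheaf on $X$, pure of weight $0$, with the same characteristic polynomials of Frobenius as $\VV$.
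\end{itemize}
For (W3), note that $\VV$ corresponds to an irreducible unit-root $F$-isocrystal \cite{Crew}. It is overconvergent because $X$ is proper, so the Langlands correspondences of \cite{Abe} and \cite{Laf} apply.

\begin{prop}\label{prop:fejer}
Let $\ell\neq p$ and let $\VV$ be $\iota$-pure of rank $r$. Let $c$ be the number of components of $\overline X$, and put $b=\dim\HF^1(\overline X,j_*\VV)$ and $b'=\dim\HF^1(\overline X,\overline\Q_\ell)$. For every integer $M\geq1$, each eigenvalue of $F$ on $\HF^1(\overline X,j_*\VV)$ has algebraic multiplicity at most
\[
\frac{b+rb'}{M}+4rc\,q^{M/2}.
\]
\end{prop}
\begin{proof}
Rescale all eigenvalues so that the weight is $0$. Write $q^{1/2}e^{i\theta_a}$ for the eigenvalues on $\HF^1(\overline X,j_*\VV)$ and put $s_k=\sum_ae^{ik\theta_a}$. Define $\theta'_a$ and $s'_k\in\mathbb R$ in the same way for the constant sheaf. The trace formula and (W2) give, for $k\ge1$,
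\[
|s_k|\le rq^{-k/2}\#X(\FF_{q^k})+2rcq^{k/2},\qquad q^{-k/2}\#X(\FF_{q^k})\le-s_k'+2cq^{k/2}.
\]
Hence $|s_k|\le-rs'_k+4rcq^{k/2}$. The Fej\'er kernel
\[
\phi(\theta)=1+2\sum_{k=1}^{M-1}(1-k/M)\cos k\theta
\]
is non-negative and $\phi(0)=M$. From $\sum_a\phi(\theta'_a)\geq0$ we get $-2\sum_k(1-k/M)s'_k\le b'$. If $q^{1/2}e^{i\theta}$ has multiplicity $m$, then
\[
mM\le\sum_a\phi(\theta_a-\theta)\le b+2\sum_{k=1}^{M-1}(1-k/M)|s_k|\le b+rb'+4rcMq^{M/2}.\qedhere
\]
\end{proof}

\section{Selmer complexes}\label{sec:selmer}

\subsection{Notation}

Let $K$ have constant field $\FF$ and let $C$ be its smooth projective curve. Let $K_\infty/K$ be a finitely ramified Galois extension whose group $G$ is as in Section~\ref{ss:K}. For $\ell\neq p$, finite generation of $G$ is automatic. Write $K_n$ for the fixed field of $G_n$, $C_n$ for its curve, and $c_n$ for the number of components of $\overline C_n$. As $G$ is virtually pro-$\ell$, the $c_n$ are bounded unless $K_\cyc\subset K_\infty$. We take $\Gamma=\Gal(K_\cyc/K)$, with $\gamma$ the geometric Frobenius.

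For a place $v$, let $\I_v$ be an inertia group and $F_v$ the geometric Frobenius. Let $\KK_v$ and $\J_v$ be the kernel and image of $\I_v\to G$, and let $G_v\subset G$ be the decomposition group. We call $v$ \emph{finitely decomposed} if $G_v$ is finite.

Let $T$ be a free $R$-module of rank $r$ with a continuous, finitely ramified action of $\Gal_K$. Put $V=E\otimes_RT$ and $\TT=\Lambda\otimes_RT$, where $g\in\Gal_K$ acts by $\lambda\otimes\tau\mapsto\lambda g^{-1}\otimes g\tau$. Let $V^\sesi$ be the semisimplification of $V$.

Fix disjoint finite sets of places $\Sigma$, $\Sigma'$ and put $U=C-(\Sigma\cup\Sigma')$. We assume that
\begin{equation}\label{eq:U}
\text{$\J_v$ is finite for all $v\in U$.}
\end{equation}
As in \cite{W}, this is a normalisation. If $\J_v$ contains an element of infinite order, then $\TT^{\I_v}=0$ \cite[Prop.~3.8]{W}, and adding $v$ to $\Sigma$ does not change the Selmer complex. Every infinite $\J_v$ is of this kind if $\ell\neq p$ or if $G$ is a Lie group.

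Let $Z\subset U$ be the finite set of places where $T$ or $K_\infty/K$ ramifies, and put $B=\Sigma\cup\Sigma'\cup Z$. \emph{If $\ell=p$, we assume throughout that $\Sigma'=\emptyset$ and that one of the following holds.}
\begin{itemize}
\item[(P1)] $K_\cyc\subset K_\infty$.
\item[(P2)] Every $\I_v$ has finite image both in $G$ and in $\mathrm{Aut}(T)$.
\item[(P3)] $\Gal_K$ has finite image in $\mathrm{Aut}(T)$.
\end{itemize}

\subsection{Perfectness and base change}

For a finitely ramified representation $M$ of $\Gal_K$ over an adic $\Z_\ell$-algebra put
\[
\bSC_{\Sigma,\Sigma'}(M)=\mathrm R\varprojlim_{M'}\mathrm R\Gamma\bigl(\overline{C-\Sigma'},\,j_{U!}j_{K*}(M/M')\bigr).
\]
Here $M'$ runs through the open Galois-stable submodules, $j_K$ is the inclusion of the generic point into $U$, and $j_U$ is the inclusion of $U$. We regard this as a complex with an action of $F$. Omitting the bars, we obtain $\SC_{\Sigma,\Sigma'}(M)\simeq\Cone(1-F)[-1]$. The cohomology groups for $M/M'$ are finite, so cohomology commutes with the limit. We abbreviate
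\[
\bSC=\bSC_{\Sigma,\Sigma'}(\TT),\qquad\SC=\SC_{\Sigma,\Sigma'}(\TT).
\]
By \cite[Prop.~3.6]{W}, $\SC$ is the Selmer complex of that article.

Let $N^i_v(M)$ be the $F$-module induced from the $F_v$-module $\HF^i(\I_v,M)$, where $F_v=F^{\deg v}$. We use $N_v^1$ only for $\ell\neq p$, and then $\HF^1(\I_v,M)=M(-1)_{\I_v}$. For $v\in U$ there are distinguished triangles of complexes with $F$-action
\begin{gather}
\bSC_{\Sigma\cup\{v\},\Sigma'}(M)\to\bSC_{\Sigma,\Sigma'}(M)\to N^0_v(M),\label{eq:t0}\\
\bSC_{\Sigma,\Sigma'}(M)\to\bSC_{\Sigma,\Sigma'\cup\{v\}}(M)\to N^1_v(M)[-1].\label{eq:t1}
\end{gather}

\begin{lem}\label{lem:perf}
For $v\in U$ the $\Lambda_E$-modules $E\otimes N_v^i(\TT)$ are finitely generated and projective. The complex $E\otimes\bSC$ is perfect. So is $\bSC$ itself if all $\TT^{\I_v}$ with $v\in Z$ are finitely generated and projective. For every representation $\rho$ of $G$ the natural map
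\[
(E'\otimes\rho)\Lt_\Lambda\bSC\to E'\otimes_{R'}\bSC_{\Sigma,\Sigma'}(\rho\otimes_RT)
\]
is an $F$-equivariant quasi-isomorphism.
\end{lem}
\begin{proof}
The group $\KK_v$ acts trivially on $\Lambda$, and $\Lambda$ is a projective compact $R$-module. Hence $\TT^{\KK_v}=\Lambda\otimes_RT^{\KK_v}$, and likewise for coinvariants. If $e_v\in E[\J_v]$ is the averaging idempotent, then
\begin{equation}\label{eq:stalk}
E\otimes\HF^i(\I_v,\TT)=e_v\bigl(\Lambda_E\otimes_E\HF^i(\KK_v,V)\bigr).
\end{equation}
This module is projective, and its tensor product with $\rho$ is $\HF^i(\I_v,\rho\otimes V)$. Since $\TT$ is lisse on $C-B$, the complex $\bSC_{\Sigma\cup Z,\Sigma'}(\TT)$ is perfect over $\Lambda$ and commutes with change of rings \cite[\S2.2]{W}. Now apply \eqref{eq:t0} for $v\in Z$.
\end{proof}

Taking $\rho=R[G/G_n]$, we see that $\bSC_n$ is the corresponding complex for $V$ on $\overline C_n$.

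\subsection{Trivial zeros and the torsion property}

For a finite-dimensional vector space $M$ with a Frobenius action, let $M^{(1)}$ be the generalised eigenspace for the eigenvalue $1$, and put $m(M)=\dim M^{(1)}$.

\begin{defn}\label{def:z}
Let $v$ be finitely decomposed and let $w\mid v$ be the place of $K_\infty$ with inertia group $\KK_v$. Put $h_v^i(V)=m(\HF^i(\KK_v,V))$, formed with respect to $F_w$, and
\[
z_v=\begin{cases}
h^0_v(V^\sesi)&\text{if }v\in\Sigma,\\
h^0_v(V^\sesi)-h_v^0(V)&\text{if }v\in U,\\
h^0_v(V^\sesi)-h_v^0(V)+h^1_v(V)&\text{if }v\in\Sigma'.
\end{cases}
\]
We say that there is a \emph{trivial zero} at $v$ if $z_v\neq0$.
\end{defn}

Since taking invariants is left exact, $z_v\geq0$. Moreover, $z_v=0$ for $v\notin B$.

\begin{exmpl}\label{ex:z}
There is no trivial zero in the following cases.
\begin{enumerate}
\item No place in $B$ is finitely decomposed. This holds if $K_\cyc\subset K_\infty$.
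\item $V$ is semisimple over $K\overline\FF$ and no place in $\Sigma\cup\Sigma'$ is finitely decomposed. Indeed, a composition series of $V$ then splits over each $\KK_v$.
\item $\ell\neq p$, $R=\OO$, and $V$ is pure of weight $-1$. By (W2), $h^0_v$ vanishes for $V^\sesi$ and for $V^*(1)$, and $\HF^1(\KK_v,V)$ is dual to $V^*(1)^{\KK_v}$.
\end{enumerate}
\end{exmpl}

\begin{prop}\label{prop:irr}
Assume that $K_\cyc\not\subset K_\infty$, that $R=\OO$, and that $V$ is absolutely irreducible. Then $m(\HF^1(\overline C_n,j_*V))=o(d_n)$.
\end{prop}
\begin{proof}
Let $\ell\neq p$. By (W1), $V$ is $\iota$-pure. Apply Prop.~\ref{prop:fejer} to $X=C_n$. The numbers $b$ and $b'$ are $O(d_n)$. Indeed, they are bounded by the dimensions of $\HF^1(\bSC_{B,\emptyset}(\TT)_n)$ for $T$ and for the trivial representation, and $\bSC_{B,\emptyset}(\TT)$ is perfect. Since $c_n$ is bounded, we get $\limsup m/d_n\le\mathrm{const}/M$ for every $M$.

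Let $\ell=p$. For a finite Galois extension $K'/K$, let $X$ and $X_n$ be the curves of $K'$ and $K'K_n$. Then $\HF^1(\overline C_n,j_*V)$ is a direct summand of $\HF^1(\overline X_n,j_*V)$, and the number of components of $\overline X_n$ is bounded. In case (P3), choose $K'$ to trivialise $V$. The eigenvalue $1$ does not occur in $\HF^1(\overline X_n,\Q_p)$, because $\Pic^0(X_n)$ is finite.

In case (P2), choose $K'$ such that $V$ is lisse on $X$ and all $X_n\to X$ are \'etale. It suffices to bound $m(\HF^1(\overline X_n,\VV))$ for an irreducible constituent $\VV$ of $V\otimes\overline\Q_p$ on $X$. The quotient of $L(X_n,\VV,t)$ by the alternating product of the polynomials $\det(1-tF\mid\HF^i(\overline X_n,\VV))$ is a unit on the closed unit disc \cite[Cor.~1.8]{EK}. Therefore
\[
m(\HF^1(\overline X_n,\VV))=\operatorname{ord}_{t=1}L(X_n,\VV,t)+O(1).
\]
By class field theory, a constant twist of $\VV$ has determinant of finite order. By (W3), there are a pure lisse $\ell'$-adic sheaf $\VV'$ on $X$ and a constant $\alpha$ with $L(X_n,\VV,t)=L(X_n,\VV',\alpha t)$ for all $n$. The order of vanishing is thus at most the multiplicity of $\alpha^{-1}$ on $\HF^1(\overline X_n,\VV')$. The Euler characteristics of $\VV'$ and of the constant sheaf are multiplicative in the \'etale coverings $X_n\to X$. So $b$ and $b'$ are again $O(d_n)$, and Prop.~\ref{prop:fejer} concludes the proof.
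\end{proof}

\begin{thm}\label{thm:torsion}
We have $m(\HF^i(\bSC_n))=o(d_n)$ for $i\neq1$, and
\[
\lim_{n\to\infty}\frac{m(\HF^1(\bSC_n))}{d_n}=\sum_{v\text{ finitely decomposed}}\frac{z_v}{\#G_v}.
\]
The complex $E\otimes\SC$ is torsion if and only if there is no trivial zero.
\end{thm}
\begin{proof}
As $\SC_n$ is the fibre of $1-F$, we have
\begin{equation}\label{eq:bounds}
\dim\ker\bigl(1-F\mid\HF^1(\bSC_n)\bigr)\le\sum_i\dim\HF^i(\SC_n)\le2\sum_im(\HF^i(\bSC_n)).
\end{equation}
Suppose that $K_\cyc\subset K_\infty$. Then $c_n\to\infty$, and $\HF^i(\bSC_n)$ is a module of dimension $O(d_n)$ induced from $\langle F^{c_n}\rangle$. So $m(\HF^i(\bSC_n))=O(d_n/c_n)$, and all assertions follow. From now on we assume that $c_n$ is bounded.

\emph{Reduction to $R=\OO$.} Choose $0\neq a\in\ell R$ with the following three properties. First, a composition series of $V$ is defined over $R[1/a]$, with free graded module $T^\sesi$. Second, the image of $R[1/a][\Gal_K]$ in $\mathrm{End}(T^\sesi)$ is a separable algebra. This can be arranged because its generic fibre is semisimple of characteristic $0$. Third, for $v\in B$ the invariants and coinvariants of $\KK_v$ in $T[1/a]$ and in $T^\sesi$ are free and commute with base change. This follows from generic freeness, because finitely many elements of $\KK_v$ span its image over $R$.

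Let $x\colon R\to\OO$ satisfy $x(a)\ne0$ and put $T_x=\OO\otimes_RT$. Then $T^\sesi$ specialises to the semisimplification of $T_x[1/\ell]$. The proof of Lem.~\ref{lem:perf} shows that $\bSC[1/a]$ is perfect and specialises to the complex for $T_x$ with $\ell$ inverted. The numbers $z_v$, $m(\HF^i(\bSC_n))$ and $\dim\HF^i(\SC_n)$ are determined by the ranks of countably many matrices over $R[1/a]$. By Lem.~\ref{lem:point}, some $x$ preserves all these ranks. Conditions (P2) and (P3) pass to $T_x$. So we may assume that $R=\OO$ and, enlarging $\OO$, that the constituents $V_1,\dots,V_s$ of $V$ are absolutely irreducible.

\emph{The local terms.} Let $W$ be $V$ or one of the $V_k$. The $F$-module $N^i_{v,n}(W)=N^i_v(E[G/G_n]\otimes W)$ is the sum, over the places $w\mid v$ of $K_n$, of the modules induced from $\HF^i(\I_w,W)$. There are $[G:G_nG_v]$ such places. In characteristic $0$, induction does not change $m$. Hence
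\begin{equation}\label{eq:local}
\lim_{n\to\infty}\frac{m(N^i_{v,n}(W))}{d_n}=\begin{cases}h^i_v(W)/\#G_v&\text{if $G_v$ is finite,}\\0&\text{otherwise.}\end{cases}
\end{equation}
Moreover, $(1-F)^r$ annihilates $N^i_{v,n}(W)^{(1)}$.

\emph{The limit formula.} For $V$ and the $V_k$, and for any choice of the two sets of places, the complexes at level $n$ have cohomology in degrees $0,1,2$. In degrees $0$ and $2$ the dimension is at most $rc_n=O(1)$. The functor $\bSC_{B,\emptyset}$ is cohomology with compact support on $C-B$, so it takes a composition series of $V$ to distinguished triangles. Together with \eqref{eq:t0} and \eqref{eq:t1} this gives
\begin{align*}
m(\HF^1(\bSC_n))={}&\sum_km(\HF^1(\overline C_n,j_*V_k))+\sum_{v\in B}\sum_km(N^0_{v,n}(V_k))\\
&-\sum_{v\in B-\Sigma}m(N^0_{v,n}(V))+\sum_{v\in\Sigma'}m(N^1_{v,n}(V))+O(1).
\end{align*}
The formula now follows from Prop.~\ref{prop:irr} and \eqref{eq:local}. By \eqref{eq:bounds}, $E\otimes\SC$ is torsion if there is no trivial zero.

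\emph{The converse.} We have to exclude large Jordan blocks. Say that a sequence $(M_n)$ of $F$-modules has \emph{exponent} $e$ if $\dim(1-F)^eM_n^{(1)}=o(d_n)$. This property passes to subquotients. An extension of sequences of exponents $e$ and $e'$ has exponent $e+e'$. The triangles just used build $\HF^1(\bSC_n)$, by subquotients and a bounded number of extensions, from the modules $\HF^1(\overline C_n,j_*V_k)$, $N^0_{v,n}(V_k)$ and $N^1_{v,n}(V)$. These have exponent $r$. So $\HF^1(\bSC_n)$ has some exponent $e\geq1$, and
\[
\dim\ker\bigl(1-F\mid\HF^1(\bSC_n)\bigr)\ge\tfrac1e\,m(\HF^1(\bSC_n))-o(d_n).
\]
If there is a trivial zero, the right-hand side is not $o(d_n)$. By \eqref{eq:bounds}, $E\otimes\SC$ is then not torsion.
\end{proof}

\section{Noncommutative main conjectures}\label{sec:mc}

\subsection{$L$-functions}

The $\Sigma$-truncated $\Sigma'$-modified $L$-function of $T$ is
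\[
L_{\Sigma,\Sigma'}(T,t)=\prod_{v\notin\Sigma}\det(1-t^{\deg v}F_v\mid V^{\I_v})^{-1}\prod_{v\in\Sigma'}\det(1-t^{\deg v}F_v\mid\HF^1(\I_v,V)).
\]
This extends \cite[Def.~4.1]{W}. We have the trace formula
\begin{equation}\label{eq:trace}
L_{\Sigma,\Sigma'}(T,t)=Q(T,t)\prod_i\det\bigl(1-tF\mid E\otimes\HF^i(\bSC_{\Sigma,\Sigma'}(T))\bigr)^{(-1)^{i+1}}.
\end{equation}
Here $Q(T,t)=1$ for $\ell\neq p$. For $\ell=p$ it is a unit of $R\langle t\rangle=\varprojlim_I R/I[t]$, where $I$ runs through the open ideals. For the pair $(B,\emptyset)$, formula \eqref{eq:trace} is due to Grothendieck and Deligne if $\ell\neq p$, and to Emerton and Kisin \cite{EK} if $\ell=p$. The general case follows from \eqref{eq:t0} and \eqref{eq:t1}. In particular, $L_{\Sigma,\Sigma'}(T,\gamma^{-1})$ is a well-defined element of $\Frac(R[[\Gamma]])^\times$.

For $\ell=p$, Witte \cite[Thm.~4.1]{W2} extends $Q$ to sheaves over all adic rings, compatibly with change of rings. For the lisse sheaf $\TT$ on $C-B$ this gives an element of $\varprojlim_I\KTh_1(\Lambda/I[t])$. Let $Q(\TT)$ be its image in $\KTh_1(\Omega)$, which is the limit of the $\KTh_1$ of the finite quotients of $\Omega$ \cite[Prop.~1.5.1]{FK}. For $\ell\ne p$ put $Q(\TT)=1$.

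\subsection{The main conjecture for Galois representations}

\begin{thm}\label{thm:mc}
Let $K_\infty/K$, $T$, $\Sigma$, $\Sigma'$ be as in Section~\ref{sec:selmer}. Let $A=\Lambda_E$. If all $\TT^{\I_v}$ with $v\in U$ are finitely generated and projective, one may also take $A=\Lambda$.
\begin{enumerate}
\item The perfect complex $A\otimes\SC$ lies in $\tors$ if and only if there is no trivial zero. In this case the cone of $1-tF$ on $\Omega_A\Lt_\Lambda\bSC$ lies in $\ttors$.
\item Assume that there is no trivial zero and put
\[
\LL_{\Sigma,\Sigma'}(T,t)=Q(\TT)\,[1-tF\mid\Omega_A\Lt_\Lambda\bSC]^{-1}\in\KTh_1(\Omega_A;\ttors).
\]
Then $\LL_{\Sigma,\Sigma'}(T)=\spe\LL_{\Sigma,\Sigma'}(T,t)$ satisfies
\[
d\LL_{\Sigma,\Sigma'}(T)=-[A\otimes\SC]\quad\text{in }\KTh_0(\tors).
\]
\item Under the same assumption, for every representation $\rho$ of $G$,
\[
\Phi_\rho(\LL_{\Sigma,\Sigma'}(T,t))=L_{\Sigma,\Sigma'}(\rho\otimes T,\gamma^{-1}).
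\]
\end{enumerate}
\end{thm}
\begin{proof}
The first assertion of (1) is Lem.~\ref{lem:perf} together with Thm.~\ref{thm:torsion}. Modulo $u$, the cone of $1-tF$ is $A\otimes\SC[1]$. It remains to see that the cone is perfect over $A$. By \eqref{eq:t0} we may treat $\bSC_{\Sigma\cup Z,\Sigma'}(\TT)$ and the $N^0_v(\TT)$ with $v\in Z$ separately.

Represent the first by a strictly perfect complex with an endomorphism and apply Lem.~\ref{lem:cone} to each term. If $A=\Lambda$, the lemma also applies to $N_v^0(\TT)$. If $A=\Lambda_E$, choose a lift of $F_v$ and let $M$ be the $F$-module induced from $\Lambda\otimes_RT^{\KK_v}$. Then $M$ is finitely presented and $E\otimes M$ is free. By \eqref{eq:stalk}, $E\otimes N^0_v(\TT)$ is an $F$-equivariant direct summand of $E\otimes M$. So the lemma applied to $M$ finishes the proof of (1).

The element $\spe Q(\TT)$ comes from $\KTh_1(\Lambda)$ and has trivial boundary. Thus (2) follows from \eqref{eq:d} and $\Cone(1-F)=\SC[1]$. Finally, $\Phi_\rho(Q(\TT))=Q(\rho\otimes T,\gamma^{-1})$. So (3) follows from Lem.~\ref{lem:perf} and from \eqref{eq:trace} for $\rho\otimes T$.
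\end{proof}

For Lie groups we can use Ore localisations. The boundary formula then also sees the $R$-torsion in the cohomology, whatever the stalks are. So let $G$ be an $\ell$-adic Lie group.

If $K_\cyc\subset K_\infty$, put $H=\Gal(K_\infty/K_\cyc)$. Let $S$ be the Ore set of all $f\in\Lambda$ such that $\Lambda/\Lambda f$ is finitely generated over $R[[H]]$, and put $\Ore=(R-\{0\})S$. For $R=\Z_\ell$ this is the set $S^*$ of \cite{CFKSV}. Let $\Phi_\rho^\cyc$ be the evaluation map of \cite[\S2.1]{W}, given by the tensor product with $R'[[\Gamma]]\otimes\rho$ with the diagonal action of $G$. If $K_\cyc\not\subset K_\infty$, let $\Ore$ be the set of all regular elements, so that $\Lambda_\Ore=\QG$.

In both cases, let $\mathbf M$ be the abelian category of finitely generated $\Ore$-torsion $\Lambda$-modules. Quillen's localisation sequence gives a map
\[
d\colon\KTh_1(\Lambda_\Ore)\to\mathrm G_1(\Lambda_\Ore)\to\KTh_0(\mathbf M).
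\]
In accordance with \eqref{eq:d}, we normalise it by $d[f\mid\Lambda_\Ore\otimes M]=[\ker f]-[\coker f]$ for an endomorphism $f$ of a finitely generated module $M$ with kernel and cokernel in $\mathbf M$.

\begin{cor}\label{cor:lie}
Let $G$ be an infinite $\ell$-adic Lie group. All $\HF^i(\SC)$ lie in $\mathbf M$ if and only if there is no trivial zero. In this case the element
\[
\LL_{\Sigma,\Sigma'}(T)=\spe Q(\TT)\,[1-F\mid\Lambda_\Ore\otimes\bSC]^{-1}\in\KTh_1(\Lambda_\Ore)
\]
satisfies
\[
d\LL_{\Sigma,\Sigma'}(T)=-\sum_i(-1)^i[\HF^i(\SC)]\quad\text{in }\KTh_0(\mathbf M).
\]
If $K_\cyc\not\subset K_\infty$, it is the image of the element of Thm.~\ref{thm:mc}. If $K_\cyc\subset K_\infty$, then for all $\rho$
\[
\Phi^\cyc_\rho(\LL_{\Sigma,\Sigma'}(T))=L_{\Sigma,\Sigma'}(\rho\otimes T,\gamma^{-1}).
\]
\end{cor}
\begin{proof}
The cohomology of $\bSC$ is finitely generated by \eqref{eq:t0}. If $K_\cyc\not\subset K_\infty$, the first assertion follows from Thm.~\ref{thm:torsion} and Lem.~\ref{lem:harris}.

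Let $K_\cyc\subset K_\infty$. For the pair $(\Sigma\cup Z,\Sigma')$, the $S$-torsion property and the interpolation formula are \cite[Thm.~4.4, 4.5]{W}. For $v\in Z$, let $\sigma$ be a lift of $F_v$. Its image topologically generates an open subgroup of $\Gamma$, so $\TT/(1-\sigma)\TT$ is finitely generated over $R[[H]]$. Thus $1-\sigma$ is surjective on the noetherian modules $\Lambda_S\otimes\TT$ and $\Lambda_S\otimes(\TT/\TT^{\I_v})$. It is therefore bijective on both, and hence on $\Lambda_S\otimes\TT^{\I_v}$. By \eqref{eq:stalk}, $\Phi_\rho^\cyc$ maps the class of this automorphism to $\det(1-\gamma^{-\deg v}F_v\mid(\rho\otimes V)^{\I_v})$. Now \eqref{eq:t0} gives both properties for $(\Sigma,\Sigma')$.

In $\mathrm G_1(\Lambda_\Ore)$ the class of $1-F$ is the alternating product of its classes on the cohomology groups. The boundary formula follows, since $\HF^i(\SC)$ is an extension of the kernel of $1-F$ on $\HF^i(\bSC)$ by its cokernel on $\HF^{i-1}(\bSC)$.
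\end{proof}

Where the hypotheses of \cite{W} hold, our element is by construction the image of Witte's.

\subsection{The functional equation}

Let $\ell\neq p$ and $A=\Lambda_E$. For a strictly perfect complex $P$, let $P^\circledast$ be $\Hom_A(P,A)$, turned into a complex of left modules by $g\mapsto g^{-1}$. Since $(P^\circledast)_n$ is the $E$-dual of $P_n$, this duality preserves $\tors$. In the Lie case it also preserves the $\Ore$-torsion complexes. As in \cite[\S4.3]{W} and \cite[\S5]{W3}, it acts on our $\KTh_1$-groups by $[f\mid P]^\circledast=[f^\circledast\mid P^\circledast]^{-1}$. Put $T^*=\Hom_R(T,R)$ and
\[
\varepsilon_{\Sigma,\Sigma'}(T)=[-F\mid E\otimes\bSC]\in\KTh_1(\Lambda_E).
\]

\begin{thm}\label{thm:fe}
Let $\ell\neq p$. If $(T,\Sigma,\Sigma')$ has no trivial zero, then neither has $(T^*(1),\Sigma',\Sigma)$, and
\[
\LL_{\Sigma',\Sigma}(T^*(1))^\circledast\,\LL_{\Sigma,\Sigma'}(T)\,\varepsilon_{\Sigma,\Sigma'}(T)=1
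\]
in $\KTh_1(\Lambda_E;\tors)$. If $G$ is a Lie group, the same identity holds in $\KTh_1(\Lambda_\Ore)$.
\end{thm}
\begin{proof}
Put $\TT'=\Lambda\otimes T^*(1)$. In this proof all complexes are tensored with $E$. Cup product and the trace map define a morphism
\[
\delta_{\Sigma,\Sigma'}\colon\bSC_{\Sigma,\Sigma'}(\TT)\to\bSC_{\Sigma',\Sigma}(\TT')^\circledast[-2]
\]
under which $F^{-1}$ corresponds to $F^\circledast$. It is compatible with the maps that change the two sets of places. For the pairs $(\Sigma\cup Z,\Sigma')$ and $(\Sigma,\Sigma'\cup Z)$ it is an isomorphism, by Poincar\'e duality for the lisse sheaf $\TT$ on $C-B$ \cite[Cor.~4.12]{W}. We claim that $\delta=\delta_{\Sigma,\Sigma'}$ is an isomorphism too. Consider
\[
\bSC_{\Sigma\cup Z,\Sigma'}(\TT)\xrightarrow{\ a\ }\bSC_{\Sigma,\Sigma'}(\TT)\xrightarrow{\ b\ }\bSC_{\Sigma,\Sigma'\cup Z}(\TT).
\]
By \eqref{eq:t0}, \eqref{eq:t1} and Lem.~\ref{lem:perf}, the cones of $a$ and $b$ are projective modules in degrees $0$ and $1$, respectively. Dualise the corresponding maps for $\TT'$ and shift by $-2$. This gives maps $a'$ and $b'$ whose cones again lie in degrees $0$ and $1$. Identifying the outer terms by duality, we have $a'=\delta a$ and $b=b'\delta$. By the octahedral axiom, the first relation confines the cohomology of $\Cone(\delta)$ to the degrees $-1,0$. The second confines it to the degrees $1,2$. This proves the claim.

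It follows that $\SC_{\Sigma',\Sigma}(\TT')$ is torsion, so the dual datum has no trivial zero by Thm.~\ref{thm:torsion}. Moreover,
\[
\LL_{\Sigma',\Sigma}(T^*(1))^\circledast=[1-F^{-1}\mid\bSC]=[-F\mid\bSC]^{-1}[1-F\mid\bSC].\qedhere
\]
\end{proof}

\begin{rem}
Let $R=\OO$ and $K_\cyc\subset K_\infty$, and let $G$ be a Lie group without elements of order $\ell$. Then all three factors come from $\KTh_1(\Lambda_S)$, which injects into $\KTh_1(\Lambda_\Ore)$ \cite[Prop.~3.4]{BuV}. So in this case \cite[Thm.~4.16]{W} holds in $\KTh_1(\Lambda_S)$ without its hypothesis of projective local cohomology.
\end{rem}

\subsection{The remaining restrictions}

We first show that the Euler factors excluded by \eqref{eq:U} cannot be interpolated, even in the classical setting.

\begin{prop}\label{prop:euler}
Let $R=\OO$ and $K_\cyc\subset K_\infty$, and let $G$ be a Lie group. Drop \eqref{eq:U} and let $\Sigma_0\subset U$ be the set of places with infinite $\J_v$. Assume that $(\rho_0\otimes V)^{\I_v}\neq0$ for some $v\in\Sigma_0$ and some Artin representation $\rho_0$ of $G$. Then no $\xi\in\KTh_1(\Lambda_\Ore)$ satisfies $\Phi_\rho^\cyc(\xi)=L_{\Sigma,\Sigma'}(\rho\otimes T,\gamma^{-1})$ for all Artin representations $\rho$.
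\end{prop}
\begin{proof}
Suppose that $\xi$ exists. We may assume $G_0\subset\ker\rho_0$. Let $\pi$ be a uniformiser of $\OO$ and let $S_0$ be the analogue of $S$ in $\Lambda_0$. Let $\eta\in\KTh_1(\Lambda_{0,S_0}[1/\pi])$ be the norm of $\LL_{\Sigma\cup\Sigma_0,\Sigma'}(T)\xi^{-1}$. Its value at $\OO[G_0/G_n]$ is $P_n(\gamma^{-1})$, where
\[
P_n(t)=\prod_{v\in\Sigma_0}\det(1-tF\mid N^0_{v,n}(V))\in\OO[t].
\]
The leading coefficient of $P_n$ is a unit. By assumption, $\deg P_0>0$.

By \cite[Thm.~4.4]{CFKSV}, $\eta$ is represented by a unit. Since $\Lambda_{0,S_0}/\pi$ is a domain, this unit has the form $\pi^af$ with $f\in\Lambda_{0,S_0}^\times$. The value $P_0$ shows that $a=0$. Modulo $\pi$, all constituents of $\OO[G_0/G_n]$ are trivial. Hence $P_n\equiv P_0^{[G_0:G_n]}\pmod\pi$, and so $\deg P_n=[G_0:G_n]\deg P_0$. This contradicts
\[
\deg P_n\le r\sum_{v\in\Sigma_0}\deg(v)\,[G:G_n\J_v]=o(d_n).\qedhere
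\]
\end{proof}

\begin{exmpl}\label{ex:invert}
In Cor.~\ref{cor:lie} one cannot replace $\Ore$ by $S$. Let $G=\Z/\ell\times\Gamma$ and $T=R=\Z_\ell[\mu_\ell]$, and let $Z$ consist of one place $v$. The Euler factor at $v$ is $(1-\gamma^{-\deg v})^{-1}$ for the trivial character of $\Z/\ell$, and $1$ for the others. But the values of an element of $\KTh_1(\Lambda_S)$ at these characters are congruent modulo the maximal ideal of $R$.
\end{exmpl}

The next example adapts Iwasawa's construction of positive $\mu$-invariants \cite{Iwa}; see also \cite{HM}.

\begin{exmpl}\label{ex:mu}
Let $\ell\neq p$ and $\mu_\ell\subset K$. Suppose that a non-isotrivial elliptic curve over $K$ has good supersingular reduction at $v$. Let $K_\infty$ be cut out by the projective representation on its Tate module. By \cite{Igu}, $G$ is open in $\mathrm{PGL}_2(\Z_\ell)$, so $K_\cyc\not\subset K_\infty$. A power of $F_v$ acts as a scalar. After enlarging $K$ we may therefore assume that $G$ is uniform and that $v$ splits completely.

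Let $K'=K(\sqrt[\ell]f)$, where $f$ has a simple zero at $v$. Consider the extension $K'K_\infty/K'$, which has group $G$. Take $T=\Z_\ell$ and $\Sigma'=\emptyset$, and let $\Sigma$ be the set of ramified places. These have infinite inertia groups, so $\SC$ is a perfect torsion complex over $\Z_\ell[[G]]$.

Its reduction modulo $\ell$ is not torsion over $\FF_\ell[[G]]$. To see this, let $Y_n\subset C_n$ be the complement of the $d_n$ places above $v$. The groups $\HF^1(C_n,\mu_\ell)$ and $\HF^2(C_n,\mu_\ell)=\Pic(C_n)/\ell$ have the same order. So the Gysin sequence gives $\dim\HF^1(Y_n,\FF_\ell)\geq d_n$. By Abhyankar's lemma these classes become unramified on the curve $C_n'$ of $K'K_n$. Hence $\dim\HF^1(C'_n,\FF_\ell)\geq d_n-1$. Only $o(d_n)$ places of $C_n'$ lie above $\Sigma$, so
\[
\dim\HF^1(\FF_\ell[G/G_n]\Lt_\Lambda\SC)\geq d_n-o(d_n).
\]
Now use Harris' theorem over $\FF_\ell$ \cite[Thm.~2.1]{BLLS}. Thus Thm.~\ref{thm:mc} fails for $R=\FF_\ell$, although no place in $B$ is finitely decomposed.
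\end{exmpl}

\subsection{Applications to abelian varieties and Selmer groups}

Let $\ell\neq p$ and $R=\OO$. The Tate module of an abelian variety is pure of weight $-1$, so Ex.~\ref{ex:z} gives the following extension of \cite[Cor.~4.36]{W}.

\begin{cor}
Let $T$ be the $\ell$-adic Tate module of an abelian variety over $K$. Then the main conjecture of Thm.~\ref{thm:mc} and the functional equation of Thm.~\ref{thm:fe} hold for every infinite, finitely ramified, virtually pro-$\ell$ extension $K_\infty/K$ and all $\Sigma$, $\Sigma'$ satisfying \eqref{eq:U}.
\end{cor}

Extensions not containing $K_\cyc$ also yield information on admissible ones.

\begin{cor}\label{cor:central}
Let $G$ be an infinite Lie group with $K_\infty\cap K_\cyc=K$, and let $V$ be semisimple over $K\overline\FF$. Let $\X$ be the Pontryagin dual of Greenberg's Selmer group of $T^\vee(1)$ over $K_\infty K_\cyc$, with the unramified condition at all places. Then every non-zero element of $\OO[[\Gamma]]$ acts bijectively on $\QG\otimes_\Lambda\X$.
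\end{cor}
\begin{proof}
Let $\Sigma$ be the set of places with infinite $\J_v$, and let $\Sigma'=\emptyset$. By \cite[Prop.~3.8, Lem.~4.20]{W}, $\X$ is the second cohomology group of the Selmer complex for $K_\infty K_\cyc/K$. This complex is the fibre of $1-tF$ on $\Omega\otimes_\Lambda\bSC$, and $\Omega$ is flat over $\Lambda$. By Lem.~\ref{lem:cone}, $\X$ is a direct summand of $\HF^1(\bSC)$, with $\gamma$ acting as $F$.

By Ex.~\ref{ex:z}, no twist of $T$ by a character of $\Gal_\FF$ has a trivial zero. By Cor.~\ref{cor:lie}, $F-\alpha$ is therefore bijective on $\QG\otimes\HF^1(\bSC)$ for every unit $\alpha$ in a finite extension of $\OO$, after extending scalars. The Weierstrass preparation theorem gives the assertion.
\end{proof}

An $\Omega$-module is \emph{completely faithful} if, in the category of modules modulo pseudo-null ones, each of its non-zero subquotients has zero annihilator. Coates, Schneider and Sujatha \cite{CSS} ask whether the dual Selmer group of an elliptic curve over a number field has this property over the $\mathrm{GL}_2$-extension.

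\begin{cor}
Let $\ell\geq5$ and let $\mathcal E/K$ be an elliptic curve such that $\Gal(K(\mathcal E[\ell^\infty])/K)$ is a principal congruence subgroup of level $\ell^k$, $k\geq1$, in $\mathrm{GL}_2(\Z_\ell)$. Then the dual Selmer group $\X$ of $\mathcal E$ over $K(\mathcal E[\ell^\infty])$ is completely faithful.
\end{cor}

By \cite{Igu}, every non-isotrivial $\mathcal E$ satisfies the hypothesis after a finite extension of $K$.

\begin{proof}
The Galois group is $G\times\Gamma$, where $G\subset\mathrm{SL}_2(\Z_\ell)$ is open and torsion-free and $\Gamma$ is the centre. The Selmer group agrees with Greenberg's \cite[Lem.~4.37]{W}, and the rational Tate module is geometrically semisimple \cite[3.4.1]{Del}. The module $\X$ is finitely generated over $\Lambda$, so its maximal pseudo-null submodule is its $\Lambda$-torsion submodule \cite{Ven}. By Cor.~\ref{cor:central}, the quotient has no $\Z_\ell[[\Gamma]]$-torsion. Now apply Ardakov's theorem \cite{Ard}: if $\ell\geq5$ and $G$ is torsion-free with split semisimple Lie algebra, a finitely generated torsion $\Z_\ell[[G\times\Gamma]]$-module without non-zero pseudo-null submodules is completely faithful if and only if it has no $\Z_\ell[[\Gamma]]$-torsion.
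\end{proof}

\end{document}
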